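\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{example*}{Example}
\def\CC{\mathbb C}\def\RR{\mathbb R}\def\QQ{\mathbb Q}\def\ZZ{\mathbb Z}
\def\PP{\mathbb P}\def\Gm{\mathbb G_m}\def\OS{\mathcal O_S}\def\gen{\mathfrak g}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[The error term in Vojta's abc conjecture for tori]{A polylogarithmic error term in Vojta's abc conjecture for algebraic tori over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vojta's abc inequality for $S$-integral points of $\Gm^n$ over a function field of characteristic zero is known with an error term $\epsilon h$. We replace this term by a power of $\log h$ outside explicit subvarieties indexed by the subtori, on which the error can really be linear. More generally, we give a bound that holds at every point off the divisor and is sharp up to logarithmic factors. Its constants are polynomial in the genus, in $|S|$ and in the height of the divisor. We also obtain an exceptional set of nearly optimal size for the original inequality.
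\end{abstract}
\maketitle

\section{Introduction}

This article studies the error term in Vojta's general abc conjecture over function fields. Throughout, $K={\bf k}(C)$ is the function field of a smooth projective curve $C$ of genus $\gen$ over an algebraically closed field ${\bf k}$ of characteristic zero, and $S\subset C({\bf k})$ is finite. We begin with the conjecture, in the form for Levin's admissible pairs \cite{Lev} given in \cite{GNSW}.

\begin{conjecture}\label{conj}
Let $X$ be a nonsingular projective variety over $K$, let $D_0$ and $D$ be effective divisors whose sum has normal crossings, and let $A$ be a big divisor. For every $\epsilon>0$ there is a proper closed subset $Z\subset X$ such that
\[
N^{(1)}_{D,S}(P)\ge h_{{\bf K}_X+D_0+D}(P)-\epsilon h_A(P)-O(1)
\]
as $P\notin Z$ ranges over any set of $(D_0,S)$-integral points.
\end{conjecture}

Here $N^{(1)}_{D,S}$ is the counting function truncated at level one. If $X$ is toric with boundary $D_0$, then ${\bf K}_X+D_0$ is trivial and the points in question are those of $\Gm^n(\OS)$. This case was proved by Guo, Nguyen, Sun and Wang \cite[Theorem 1]{GNSW}. We show that the term $\epsilon h_A$ is accounted for by subtori, up to a power of the logarithm of the height.

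Let $G\in K[x_1,\dots,x_n]$ have no repeated factor, and let $T\subset\Gm^n$ be a subtorus, possibly trivial. For $u\in\Gm^n(\overline K)$ consider the Laurent polynomial
\[
G_{u,T}(\tau)=G(u\tau),\qquad \tau\in T .
\]
Its Newton polytope is contained in the image $\Delta_T$ of the Newton polytope of $G$ under restriction of characters to $T$. We let $Z_T$ be the set of $u$ for which $G_{u,T}$ is zero, has a repeated factor, or has Newton polytope smaller than $\Delta_T$. This is a proper Zariski closed subset of $\Gm^n$ (Proposition \ref{ZT}).

Let $\deg T$ be the largest absolute value of a Pl\"ucker coordinate of the cocharacter lattice of $T$; the trivial torus has degree $1$. Only finitely many subtori have a given degree. We put
\[
\delta(u)=\inf\{\deg T: u\in Z_T\}\in\{1,2,\dots,\infty\},\qquad h(u)=\max_i h(u_i).
\]
For a divisor $D$ on a toric variety, these definitions refer to an equation $G$ of $D\cap\Gm^n$. Our main result is the following.

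\begin{theorem}\label{toric}
There is a constant $\kappa$, depending only on $n$, with the following property. Let $X\supset\Gm^n$ be a nonsingular projective toric variety, and let $D$ be a reduced effective divisor on $X$ over $K$ containing no fixed point of the torus.
\begin{enumerate}
\item[(a)] There is a constant $c_1$ such that every $P\in\Gm^n(\OS)\setminus D$ satisfies
\[
N^{(1)}_{D,S}(P)\ge h_D(P)-c_1\Big(1+\frac{h(P)}{\delta(P)}\Big)\log^\kappa(3+h(P)).
\]
In particular, the error is at most $c_1\log^\kappa(3+h(P))$ outside $\bigcup_TZ_T$.
\item[(b)] There is a constant $c_2$, independent of $S$, such that for every $M\ge1$ and all $P\in\Gm^n(\OS)$ outside the closed set $\bigcup_{\deg T\le M}Z_T$,
\[
N^{(1)}_{D,S}(P)\ge h_D(P)-c_2\frac{\log^\kappa(3M)}{M}\,h(P)-O(M^\kappa).
\]
\end{enumerate}
\end{theorem}

\begin{remark*}
The hypothesis on $D$ holds when $D+D_0$ has normal crossings. For a big divisor $A$ we have $h\ll h_A+O(1)$ outside a proper closed subset \cite[Proposition 10.11]{Voj}. Hence (b) contains \cite[Theorem 1]{GNSW}, and only subtori of degree $O(\epsilon^{-1}\log^\kappa(1/\epsilon))$ are needed for the exceptional set.
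\end{remark*}

The next example shows that both parts are sharp up to the logarithms. It also shows that no error term $o(h)$ is possible outside a single proper closed set.

\begin{example*}
Take $K={\bf k}(t)$, $S=\{0,\infty\}$, $X=\PP^2$ and $G=1+x_1+x_2$. For coprime integers $a>b>0$ and $\ell\ge1$ let
\[
P=\Big(\frac{b}{a-b}\,t^{a\ell},\ -\frac{a}{a-b}\,t^{b\ell}\Big).
\]
Then $h(P)=a\ell$ and $\delta(P)=a$. The polynomial $G(P)$ has degree $a\ell$ and is divisible by $(t^\ell-1)^2$, so the error is at least $\ell=h(P)/\delta(P)$.
\end{example*}

Theorem \ref{toric} is deduced from a statement about polynomials in $S$-units which is uniform in all the data. For $G=\sum_{i\in I}a_ix^i$ with all $a_i\ne0$, put
\[
h_G(u)=-\sum_{p\in C}\min_{i\in I}v_p(a_iu^i),\qquad E(u)=h_G(u)-N_S^{(1)}(G(u)).
\]
The remaining notation is recalled in Section \ref{prelim}.

\begin{theorem}\label{main}
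There are constants $\kappa=\kappa(n)$ and $c=c(n,d)$ with the following property. Let $G\in K[x_1,\dots,x_n]$ have degree $d\ge1$ and no repeated factor, and put $\sigma=2+\gen+|S|+\tilde h(G)$. Let $u\in(\OS^*)^n$ with $G(u)\ne0$. Then
\begin{equation}\label{mainA}
E(u)\le c\Big(1+\frac{h(u)}{\delta(u)}\Big)\big(\sigma\log(3+h(u))\big)^\kappa,
\end{equation}
and, whenever $1\le M<\delta(u)$,
\begin{equation}\label{mainB}
E(u)\le c\,\frac{\log^\kappa(3M)}{M}\,h(u)+c\,(M\sigma)^\kappa.
\end{equation}
\end{theorem}

\begin{remark*}
By \eqref{FMT} below, $N_S(G(u))-N_S^{(1)}(G(u))\le E(u)+\tilde h(G)$. If $G$ contains the monomials $1,x_1^d,\dots,x_n^d$, then $h_G(u)\ge d\,h(1,u_1,\dots,u_n)-(n+1)\tilde h(G)$. So $E(u)$ controls both quantities estimated in \cite[Theorem 4]{GNSW}. That theorem is linear in $\sigma$, while ours is polynomial in $\sigma$. It is therefore not superseded when $h(u)$ is less than a fixed power of $\sigma$.
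\end{remark*}

We now describe related work. For curves, Conjecture \ref{conj} is a theorem of Yamanoi \cite{Yam}. The study of $\Gm^2$ was begun by Corvaja and Zannier \cite{CZ}, using a bound of order $h^{2/3}$ for $\gcd(u_1-1,u_2-1)$. The proof in \cite{GNSW} for $\Gm^n$ rests on the GCD theorem of Guo, Sun and Wang \cite{GSW}, whose error is $\epsilon h$. Since then, Gasbarri, Guo and Wang \cite{GGW} have extended the toric inequality, with the same error term, to Campana points, and Gao \cite{Gao} has proved the abc conjecture for abelian varieties over function fields. Sharper information is available in special situations, such as $\gcd(f^\ell-1,g^\ell-1)$ \cite{AR} and multiple roots of sparse polynomials with fixed coefficients \cite{ASZ}. The work closest to ours in method is that of Yao \cite{Yao}, who proves polylogarithmic bounds for common zeros of coprime exponential polynomials and reports that Binyamini observed the case of exponential sums independently.

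As in \cite{CZ,GSW,GNSW}, we regard a multiple zero of $G(u)$ as a common zero of two polynomials evaluated at $u$. We do not then apply a GCD theorem. Following the strategy of Pila and Zannier \cite{PZ}, we attach to each common zero an integer point that records a branch of $\log u$. We count these points with the theorems of Binyamini, Novikov and Zak \cite{BNZ} and of Ax \cite{Ax}, a combination also used in \cite{Yao}. The uniformity in $\sigma$ comes from the fact that $\log u$ is piecewise Pfaffian, with a complexity that does not depend on $h(u)$. Applying the same count to general slices controls the contribution of the subtori.

Section \ref{prelim} collects the preliminaries, and Section \ref{counting} contains the counting lemmas. Theorem \ref{main} is proved in Section \ref{proofmain} and Theorem \ref{toric} in Section \ref{prooftoric}. Section \ref{remarks} discusses the optimal error term, which we do not reach.

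\section{Preliminaries}\label{prelim}

\subsection{Notation and heights}
For $p\in C({\bf k})$ let $v_p$ be the order of vanishing at $p$. The height $h(a)$ of $a\in K$ is its number of poles, counted with multiplicity. For $a\neq0$, $N_S(a)$ and $N_S^{(1)}(a)$ count its zeros outside $S$ with and without multiplicity. The ring of functions regular outside $S$ is $\OS$. We put $\tilde h(G)=-\sum_p\min(0,\min_iv_p(a_i))$, so that $h(a_i)\le\tilde h(G)$.

We write $|\cdot|$ for the maximum norm and $v_p(u)=(v_p(u_1),\dots,v_p(u_n))$. The formula $h(u^m)=\frac12\sum_p|\langle m,v_p(u)\rangle|$ extends $m\mapsto h(u^m)$ to a seminorm on $\RR^n$. The letter $c$ denotes positive constants depending only on $n$ and $d$. An exponent $O(1)$ depends only on $n$, unless stated otherwise.

For $u\in(\OS^*)^n$ with $G(u)\neq0$, the product formula gives
\begin{equation}\label{sum}
h_G(u)=\sum_{p\in C}\big(v_p(G(u))-\min_iv_p(a_iu^i)\big),
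\end{equation}
and every term is nonnegative. From this and the definition of $h_G$ we obtain
\begin{equation}\label{FMT}
N_S(G(u))\le h_G(u)+\tilde h(G),\qquad h_G(u)\le nd\,h(u)+\tilde h(G).
\end{equation}

We need the Wronskian estimate of Brownawell and Masser \cite{BM} and Voloch \cite{Vol} in the following form.

\begin{lemma}\label{wronskian}
Let $f_1,\dots,f_r\in\OS^*$ be linearly independent over ${\bf k}$, and let $f$ be their sum. Then
\[
\sum_{p\in S}\big(v_p(f)-\min_jv_p(f_j)\big)+\sum_{p\notin S}\max\{0,v_p(f)-r+1\}\le\binom r2(2\gen-2+|S|).
\]
\end{lemma}

\begin{proof}
The Wronskian of the $f_j$, divided by $f_1\cdots f_r$, defines a nonzero rational section $\omega$ of the $\binom r2$-th power of the canonical bundle. The Wronskian is unchanged if one $f_j$ is replaced by $f$. Hence $v_p(\omega)\ge v_p(f)-\min_jv_p(f_j)-\binom r2$ for $p\in S$, and $v_p(\omega)\ge\max\{0,v_p(f)-r+1\}$ for $p\notin S$. Now sum over $p$.
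\end{proof}

\subsection{Subtori and the exceptional sets}
Let $T^\perp\subset\ZZ^n$ be the lattice of characters that are trivial on $T$. Up to sign, it has the same Pl\"ucker coordinates as the cocharacter lattice. By Minkowski's second theorem it has a basis of vectors of norm $O_n(\deg T)$. We call $T$ \emph{basic} if $T^\perp\otimes\QQ$ is spanned by integer vectors of norm at most $d$. There are finitely many basic subtori.

\begin{proposition}\label{ZT}
Let $G$ have no repeated factor.
\begin{enumerate}
\item[(a)] Each $Z_T$ is a proper, closed, $T$-invariant subset of $\Gm^n$.
\item[(b)] Let $u\in Z_T\cap(\OS^*)^n$ with $G(u)\ne0$, and let $y\in\OS^*$ be nonconstant. There is a primitive cocharacter $\theta$ of $T$ such that the points $u_\ell=u\,\theta(y^\ell)$ satisfy $E(u_\ell)\ge h(u_\ell)/|\theta|-O(1)$ as $\ell\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Consider the space of Laurent polynomials supported in $\Delta_T$. The conditions defining $Z_T$ describe a finite union of subsets of two kinds. The first are the hyperplanes on which a vertex coefficient vanishes. The second are the sets of products $F_1^2F_2$, where $F_j$ is supported in a lattice polytope $\Delta_j$, $2\Delta_1+\Delta_2=\Delta_T$, and $\Delta_1$ is not a point. These are cones over images of projective varieties. So $Z_T$ is closed, and it is clearly $T$-invariant.

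Write $\Gm^n=T\times T'$. As a Laurent polynomial on $T$ over $K(T')$, $G$ has Newton polytope $\Delta_T$, and it is squarefree by Gauss's lemma. So the generic point of $T'$ is not in $Z_T$.

(b) Let $G_1$ be the product of the distinct irreducible factors of $G_{u,T}$. A translate of its Newton polytope is properly contained in $\Delta_T$. Choose $\theta$ so that its width in the direction $\theta$ is less than the width $w$ of $\Delta_T$. For large $\ell$ we have $G(u_\ell)\ne0$ and
\begin{gather*}
h_G(u_\ell)=w\ell h(y)+O(1),\qquad h(u_\ell)=|\theta|\ell h(y)+O(1),\\
N_S^{(1)}(G(u_\ell))\le N_S\big(G_1(\theta(y^\ell))\big)+O(1)\le(w-1)\ell h(y)+O(1).
\end{gather*}
The assertion follows.
\end{proof}

The next lemma is a standard form of the weak Zilber--Pink theorem; compare \cite[Corollaire 3.7]{Poi}.

\begin{lemma}\label{weakZP}
There is a finite set $\mathcal H$ of subtori of $\Gm^n$, depending only on $n$ and $d$, with the following property. Let $V\subset\Gm^n$ be defined over $\CC$ by polynomials of degree at most $d$. Let $Y\subset V$ be irreducible, and let $H_Y$ be the smallest subtorus having a translate that contains $Y$. Then there are $H\in\mathcal H$ and an irreducible $Y'$, with $Y\subset Y'\subset V$, such that $Y'$ lies in a translate of $H$ and
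\[
\dim H-\dim Y'\le\dim H_Y-\dim Y .
\]
\end{lemma}

\begin{proof}
Let $V_1\supset Y$ be a component of $V$. If $n-\dim V_1\le\dim H_Y-\dim Y$, take $H=\Gm^n$ and $Y'=V_1$. Otherwise $Y$ lies in a component of excess dimension of the intersection of $V_1$ with a translate of $H_Y$. By \cite{Zil}, \cite[Theorem 4.6]{Kir}, every such component lies in a translate of one of finitely many proper subtori, which depend only on $n$ and $d$. Intersect $V$ with that translate and use induction on $n$.
\end{proof}

\subsection{Integer points on Pfaffian sets}
A \emph{Pfaffian chain} of length $r$ and degree at most $Q$ on an open box $\Omega\subset\RR^N$ is a sequence of real analytic functions $f_1,\dots,f_r$ such that each $\partial f_i/\partial x_j$ is a polynomial of degree at most $Q$ in $x,f_1,\dots,f_i$.

\begin{theorem}[{\cite{BV}, \cite[Theorem 1]{BNZ}}]\label{wilkie}
Let $Q\ge2$ and $R\ge3$, and take a chain as above. Let $\mathcal X$ be the zero set, in a relatively compact box of $\Omega$, of a polynomial of degree at most $Q$ in $x,f_1,\dots,f_r$. Then $\mathcal X$ is a union of $Q^{O(1)}$ subanalytic cylindrical cells. Let $\mathcal C'$ be the projection of one of these cells to the first $n$ coordinates. Then at most $(Q\log R)^{O(1)}$ points of $\mathcal C'\cap\ZZ^n$ of norm at most $R$ lie on no connected infinite semialgebraic subset of $\mathcal C'$. The exponents depend only on $N$ and $r$.
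\end{theorem}

It is essential that these bounds depend neither on the boxes nor on the coefficients of the polynomials. We also use Ax's theorem \cite{Ax}: if $y_1,\dots,y_e$ are $e\geq1$ analytic functions of one variable that are linearly independent over $\QQ$ modulo constants, then the $y_j$ and $\exp y_j$ generate a field of transcendence degree at least $e+1$ over $\CC$.

\section{Some counting lemmas}\label{counting}

In this section ${\bf k}=\CC$, $S\neq\emptyset$, $U=C\setminus S$ and $u\in(\OS^*)^n$. Let $W\subset U\times\Gm^n$ be the zero set of $F_1,\dots,F_s\in\OS[x_1,\dots,x_n]$. Let $Q\ge2$ be an upper bound for $\gen$, $|S|$, $s$, the degrees of the $F_j$ and the heights of their coefficients. An $n\times n$ integer matrix $B$ defines an endomorphism $\tau\mapsto\tau^B$ of $\Gm^n$, whose coordinates are the characters given by the rows of $B$. Put
\[
f_B:U\times\Gm^n\to\Gm^n,\qquad f_B(p,z)=(z/u(p))^B .
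\]
We call an irreducible closed subset $Y\subset W$ \emph{special} for $f_B$ if $f_B(Y)$ lies in a subtorus of dimension at most $\dim Y$. A point $w$ is \emph{sporadic} if $\{w\}$ is a maximal special subvariety. These notions are modelled on the optimal subvarieties of Habegger and Pila \cite{HP}.

\begin{proposition}\label{sporadic}
Let $R=3+h(u)+|B|$. The number of sporadic points is at most $(Q\log R)^{O(1)}$.
\end{proposition}

\begin{proof}
Sporadic points are isolated in $W\cap f_B^{-1}(1)$, so they are finite in number. Let $\Sigma_0\subset U$ be their projection.

\textbf{Step 1}: \emph{a plane model.} Embed $C$ by a complete linear system of degree $N=2\gen+1$, and let $t$ and $\phi$ be quotients of general linear forms. Call $t_0\in\CC$ good if $t^{-1}(t_0)$ consists of $N$ points of $U$ at which $\phi$ takes distinct finite values. By Bertini's theorem, all points of $t(\Sigma_0)$ are good. We have $K=\CC(t,\phi)$, and all but $Q^{O(1)}$ points of $\CC$ are good.

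Any $a\in K$ equals $\sum_{j<N}r_j(t)\phi^j$, where the $r_j$ solve the system
\[
\sum_jr_j\Tr(\phi^{i+j})=\Tr(a\phi^i),\qquad 0\le i<N .
\]
By Cramer's rule, $r_j$ has degree at most $(Q+h(a))^{O(1)}$, and it is regular at every good point above which $a$ is regular. We apply this to $\phi^N$, to the coefficients of the $F_j$, and to the functions $du_j/(u_j\,dt)$. The form $du_j/u_j$ has only simple poles, all in $S$. So these last functions have height at most $|S|+2\gen+2N$, \emph{whatever the height of $u$}.

We obtain $q\in\CC[t]$ of degree $Q^{O(1)}$, vanishing exactly at the points that are not good, such that each of the listed functions is a polynomial of degree $Q^{O(1)}$ in $t,\phi$ divided by $q(t)$.

\textbf{Step 2}: \emph{Pfaffian charts.} We use the following observation. Let a real analytic function $\psi(x)$ be a root of a real polynomial $P(x,y)$, and let $\rho(x)$ be a polynomial multiple of $\Res_y(P,P_y)$ with no zero on the domain. Writing $\rho=A_0P+A_1P_y$, we find
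\begin{equation}\label{chain}
\partial_j(1/\rho)=-\partial_j\rho\cdot(1/\rho)^2,\qquad \partial_j\psi=-(A_1P_{x_j})(x,\psi)\cdot(1/\rho).
\end{equation}
Thus $1/\rho,\psi$ is a Pfaffian chain, of degree polynomial in $\deg P$ and $\deg\rho$.

Let $\phi_1,\dots,\phi_N$ be the branches of $\phi$ as a function of $t$. Take general $\alpha_1,\alpha_2\in\CC$ and put $\psi_l=\Re(\alpha_l\phi)$. Then $\psi_l$ is a root of
\[
P_l=|q(t)|^{2N}\prod_{i,j}\big(2y-\alpha_l\phi_i(t)-\overline{\alpha_l\phi_j(t)}\big),
\]
a real polynomial of degree $Q^{O(1)}$ in $\Re t,\Im t,y$. Over $t(\Sigma_0)$ its roots are simple, since each coincidence of two roots determines $\alpha_l/\overline{\alpha_l}$. For a large real $r$ put
\[
\rho=(r^2-|t|^2)\,|q(t)|^2\prod_{l=1,2}\Res_y(P_l,\partial_yP_l),
\]
and let $\rho_0$ be its squarefree part. Choose general real linear coordinates $x_1,x_2$ on the $t$-plane, and put $\rho_1(x_1)=\Res_{x_2}(\rho_0,\partial_{x_2}\rho_0)$. A general line through a point off a reduced plane curve is transversal to that curve. Hence $\rho\rho_1$ has no zero on $t(\Sigma_0)$.

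It follows that $t(\Sigma_0)$ is covered by $Q^{O(1)}$ connected components of $\{\rho\rho_1\ne0\}$ of the form
\[
\{x_1\in J,\ \beta_1(x_1)<x_2<\beta_2(x_1)\},
\]
where $J$ is a bounded open interval and $\beta_1,\beta_2$ are consecutive real roots of $\rho_0$. Parametrize such a component by $\Omega=J\times(0,1)$, setting $x_2=(1-x_3)\beta_1+x_3\beta_2$ for $(x_1,x_3)\in\Omega$, and choose one of the $N$ sheets above it. This gives $Q^{O(1)}$ real analytic embeddings $\pi:\Omega\to U$ whose images cover $\Sigma_0$.

Fix one of them, and let $\ell_j$ be a branch of $\log u_j\circ\pi$. The real and imaginary parts of $\phi$ are linear combinations of $\psi_1,\psi_2$, and $1/q$ is a polynomial multiple of $1/\rho$. By \eqref{chain} and Step 1,
\[
1/\rho_1,\ \beta_1,\ \beta_2,\ 1/\rho,\ \psi_1,\ \psi_2,\ \Re\ell_1,\ \Im\ell_1,\ \dots,\ \Re\ell_n,\ \Im\ell_n
\]
is a Pfaffian chain on $\Omega$ of length $2n+6$ and degree $Q^{O(1)}$.

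We also need to bound $\Im\ell_j$. Consider the subset of $C$ where $t$ is finite, $\rho\rho_1\ne0$ and $u_j\in\RR_{>0}$. By Step 1 with $a=u_j$, it is defined in the $(t,\phi)$-space $\RR^4$ by boundedly many polynomial conditions of degree $(QR)^{O(1)}$. By the Thom--Milnor bound it has $(QR)^{O(1)}$ connected components. Those that meet $\pi(\Omega)$ lie in $\pi(\Omega)$, and $\Im\ell_j$ is constant on each of them. So the interval $\Im\ell_j(\Omega)$ contains at most $(QR)^{O(1)}$ multiples of $2\pi$. We may therefore choose the branches so that $|\Im\ell_j|\le(QR)^{O(1)}$ on $\Omega$.

\textbf{Step 3}: \emph{counting.} Consider the equations
\[
F_j(\pi(\omega),\exp\zeta)=0\quad(1\le j\le s),\qquad B(\zeta-\ell(\omega))=2\pi i\lambda
\]
in $(\lambda,\omega,\zeta)\in\RR^n\times\Omega\times\CC^n$, where $|\Im\zeta|<2\pi$. Adjoin to the chain the functions $\exp(\Re\zeta_j)$, $\tan(\Im\zeta_j/4)$ and $\cos^2(\Im\zeta_j/4)$. After taking a sum of squares, the equations become a single polynomial equation of degree $Q^{O(1)}$ in the variables and the chain. The matrix $B$ affects only its coefficients.

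A solution gives a point $w=(\pi(\omega),\exp\zeta)\in W$ with $f_B(w)=\exp(2\pi i\lambda)$. Every sporadic point above $\pi(\Omega)$ comes from a solution with $\lambda\in\ZZ^n$ and $|\lambda|\le(QR)^{O(1)}$. Choose one such lift for each of these points. Let $\mathcal X$ be the solution set in a relatively compact box containing the lifts, and decompose $\mathcal X$ as in Theorem \ref{wilkie}, with the coordinates $\lambda$ first.

Let $\mathcal C$ be a cell containing the lift $(\lambda_0,\omega_0,\zeta_0)$ of a sporadic point $w$. Its fibre over $\lambda_0$ is connected and maps into $W\cap f_B^{-1}(1)$, where $w$ is isolated. So this fibre is a point, and $\mathcal C$ is the graph of a continuous map on its projection $\mathcal C'\subset\RR^n$. By Theorem \ref{wilkie}, it remains to show that $\lambda_0$ lies on no connected infinite semialgebraic subset of $\mathcal C'$.

Suppose that it does. Curve selection gives an injective semialgebraic path $\lambda(\xi)$ in $\mathcal C'$, $0\le\xi<\xi_0$, starting at $\lambda_0$. It lifts to a path $w(\xi)$ in $W$ starting at $w$. Both paths are subanalytic, so we may assume that they are analytic on $(0,\xi_0)$. The Zariski closure $Y$ of the path $w(\xi)$ is then irreducible and contains $w$.

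Let $e\ge1$ be the dimension of the $\QQ$-span of the coordinates of $\lambda(\xi)$ modulo constants. Then $f_B(Y)$ lies in a translate of a subtorus of dimension $e$, and this translate contains $f_B(w)=1$. The coordinates of $\lambda(\xi)$ are algebraic functions of $\xi$. By Ax's theorem, those of $\exp(2\pi i\lambda(\xi))$ generate a field of transcendence degree at least $e$. Hence $\dim Y\ge e$, and $Y$ is special of positive dimension. This contradicts the assumption that $w$ is sporadic.
\end{proof}

From now on ``special'' refers to the map $f(p,z)=z/u(p)$, unless another map is named. Let $\Gamma=f^{-1}(1)$ be the graph of $u$, and assume that $\Gamma\not\subset W$. For a special $Y$ let $T_Y$ be the smallest subtorus containing $f(Y)$. Then $Y$ is a proper subvariety of $f^{-1}(T_Y)\cong U\times T_Y$. So it is a prime divisor there, and $\dim Y=\dim T_Y$. Either $Y=\{p\}\times u(p)T_Y$ for some $p$, and we call it \emph{vertical}, or $Y$ dominates $U$, and we call it \emph{horizontal}. A maximal special $Y$ is a component of $W\cap f^{-1}(T_Y)$.

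Let $e=\dim Y$. By a hyperplane we mean the pullback to $U\times\Gm^n$ of an affine hyperplane of $\CC^n$. Let $a(Y)$ be the number of points of $Y$ on $e$ general hyperplanes. For horizontal $Y$, let $b(Y)$ be the number of its points on a general fibre $\{p_0\}\times\Gm^n$ and $e-1$ general hyperplanes. For vertical $Y$ put $b(Y)=0$. Then $a(Y)\ge1$ if $Y$ is vertical, and $b(Y)\ge1$ if $Y$ is horizontal.

\begin{lemma}\label{slice}
Suppose that $W$ is defined by two polynomials of degree at most $d$, and let $T$ be a subtorus. As $Y$ runs over the maximal special subvarieties with $T_Y=T$,
\begin{equation}\label{ab}
\sum_Ya(Y)\le\big(Q\log(3+h(u)+\deg T)\big)^{O(1)},\quad \sum_Yb(Y)\le c\big(\log(3\deg T)\big)^{O(1)}.
\end{equation}
For each horizontal $Y$ among them,
\begin{equation}\label{bezout}
|Y\cap\Gamma|\cdot\deg T\le a(Y)+n\,h(u)\,b(Y).
\end{equation}
\end{lemma}

\begin{proof}
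Let $e=\dim T$. Let $\mathcal V$ be the countable family consisting of the components of the sets $W\cap f^{-1}(T_1)$, for all subtori $T_1$, and of the components of their pairwise intersections. Let $L$ be the intersection of $e$ very general hyperplanes or, if $e\geq1$, of a very general fibre and $e-1$ very general hyperplanes. For every $V\in\mathcal V$, the set $V\cap L$ is then empty or of dimension $\dim V-e$. In particular the finite sets $Y\cap L$ are disjoint.

Choose $B$ with $|B|=O_n(\deg T)$ whose rows generate $T^\perp$. We claim that every $w\in Y\cap L$ is sporadic in $W\cap L$ for $f_B$. Clearly $f_B(w)=1$. Suppose that $w\in Y_1\subset W\cap L$, with $Y_1$ special for $f_B$ and $\dim Y_1\ge1$. Then $f(Y_1)$ lies in a subtorus $T_1\supset T$ with $\dim T_1\le e+\dim Y_1$. Let $Y_2\supset Y_1$ be a component of $W\cap f^{-1}(T_1)$. By the choice of $L$ we have $\dim Y_2\ge e+\dim Y_1$, so $Y_2$ is special. Since $Y\cap Y_2$ meets $L$, it has dimension at least $e$. Thus $Y\subsetneq Y_2$, contrary to maximality. This proves the claim.

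The first bound in \eqref{ab} now follows from Proposition \ref{sporadic}. For the second, note that $W\cap L$ lies in one fibre, over $p_0$ say. Its sporadic points depend only on this subset of $\Gm^n$, on $u(p_0)$ and on $B$. We may therefore apply Proposition \ref{sporadic} with $C=\PP^1$, $S=\{\infty\}$, the constant point $u(p_0)$, and the additional equation $t=0$.

For \eqref{bezout} we may assume that the finite set $Y\cap\Gamma$ is not empty. It is a fibre of $f:Y\to T$, so this map is dominant and generically finite. Since $T$ is smooth, $|Y\cap\Gamma|\le\deg(f|_Y)$. Choose a set $J$ of $e$ coordinates such that $T\to\Gm^J$ is an isogeny of degree $\deg T$. Then $\deg(f|_Y)\deg T$ is the number of solutions on $Y$ of
\[
z_j=\gamma_ju_j(p)\qquad(j\in J)
\]
for general constants $\gamma_j$. On $C\times\PP^n$ these equations are sections of the globally generated bundles $u_j^*\mathcal O(1)\boxtimes\mathcal O(1)$. The number of isolated solutions is at most the intersection number of these bundles with the closure of $Y$ \cite[\S12.2]{Ful}. That number is $a(Y)+b(Y)\sum_{j\in J}h(u_j)$.
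\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

The data are defined over a finitely generated field, and all quantities in the theorem are unchanged by extension of an algebraically closed constant field. So we may assume that ${\bf k}=\CC$. We write $h=h(u)$.

Choose a nonconstant $t\in K$ with a single pole, of order at most $\gen+1$, and write $a'=da/dt$. Enlarge $S$ by the zeros and poles of $dt$ and of the coefficients $a_i$ of $G$. This does not decrease $E(u)$, and it multiplies $\sigma$ by at most $c$. Now the terms $g_i=a_iu^i$ are $S$-units, and $g_i'/g_i\in\OS$ has height at most $|S|+3\gen$.

Let $M_0$ be the largest degree of a subtorus that is basic or belongs to the set $\mathcal H$ of Lemma \ref{weakZP}. If $\delta(u)\le M_0$, both assertions follow from \eqref{FMT}. We therefore assume that $\delta(u)>M_0$.

\subsection{Reduction to the number of multiple zeros}
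Let $\Sigma$ be the set of $p\notin S$ with $v_p(G(u))\ge2$.

\begin{lemma}\label{reduction}
We have $E(u)\le c(|\Sigma|+\sigma)$.
\end{lemma}

\begin{proof}
Let $(g_j)_{j\in I_0}$ be a basis of the $\CC$-span of the $g_i$. Write
\[
g_i=\sum_{j\in J_i}c_{ij}g_j\quad(i\in I),\qquad G(u)=\sum_{j\in J}c_jg_j,
\]
with $J_i,J\subset I_0$ and nonzero constants $c_{ij},c_j$. Lemma \ref{wronskian}, applied to $g_i$, gives $h(g_i/g_j)\le c\sigma$ for $j\in J_i$. Hence $h(u^{i-j})\le c\sigma$.

Let $T$ be the basic subtorus for which these vectors $i-j$ span $T^\perp\otimes\QQ$. Then $h(u^m)\le c\sigma|m|$ for $m\in T^\perp\otimes\RR$, and $G_{u,T}(\tau)=\sum_{j\in J}c_jg_j\tau^j$. Since $u\notin Z_T$, the image of $J$ has convex hull $\Delta_T$. So every $i\in I$ differs from a convex combination of elements of $J$ by a vector of $T^\perp\otimes\RR$ of norm at most $d$. It follows that
\[
\sum_{p\in S}\Big(\min_{j\in J}v_p(g_j)-\min_{i\in I}v_p(g_i)\Big)\le c\sigma .
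\]
Now apply Lemma \ref{wronskian} to $G(u)$. It shows that the terms of \eqref{sum} with $p\in S$ add up to at most $c\sigma$. It also shows that the remaining terms add up to at most $N_S^{(1)}(G(u))+|I|\,|\Sigma|+c\sigma$.
\end{proof}

\subsection{Counting the multiple zeros}
As in \cite{GSW}, put $D_uG=\sum_ia_i(g_i'/g_i)x^i$, so that $(D_uG)(u)=G(u)'$. Let $W\subset U\times\Gm^n$ be defined by $G=D_uG=0$. Then $\Gamma\not\subset W$, and Section \ref{counting} applies with $Q\le c\sigma$. For $p\in\Sigma$ the point $(p,u(p))$ lies in $W$, and hence on a maximal special subvariety.

Below, $\Lambda$ denotes a quantity of the form $c(\sigma\log(3+h))^{O(1)}$, which we enlarge a bounded number of times.

\textbf{Step 1}: \emph{vertical subvarieties.} Let $\{p\}\times u(p)T$ be maximal special. Group the monomials of $G$, and those of $D_uG$, according to their restrictions to $T$. By independence of characters, the sum of each group vanishes at $(p,u(p))$. The differences of exponents within the groups define a basic subtorus $T'\supset T$, and $\{p\}\times u(p)T'\subset W$. By maximality $T=T'$. So \eqref{ab} shows that there are at most $\Lambda$ vertical maximal special subvarieties. Each accounts for one point of $\Sigma$.

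It remains to treat the set $\mathcal Y$ of horizontal maximal special subvarieties that meet $\Gamma$.

\textbf{Step 2}: \emph{if $Y\in\mathcal Y$ and $T=T_Y$, then $u\in Z_T$.} Use the coordinates $(p,\tau)$ on $f^{-1}(T)\cong U\times T$. The generic fibre of $Y$ is defined by an irreducible $F\in K[T]$. This $F$ divides $G_{u,T}=\sum g_i\tau^i$ and also $\sum g_i'\tau^i$, which is obtained by differentiating its coefficients.

Suppose that $F^2\nmid G_{u,T}$. Then $F$ divides its own coefficientwise derivative $F'$. Comparing Newton polytopes shows that $F'/F\in K$. If we scale $F$ so that one coefficient is $1$, we get $F'=0$. So $F\in\CC[T]$ and $Y=U\times\{F=0\}$. As $Y$ meets $\Gamma$, we have $F(1)=0$, and hence $G(u)=0$. This is excluded. Therefore $u\in Z_T$, and
\begin{equation}\label{degT}
\deg T_Y\ge\delta(u)>M_0\qquad(Y\in\mathcal Y).
\end{equation}

\textbf{Step 3}: \emph{each $Y\in\mathcal Y$ is invariant under some $H\in\mathcal H$ that has codimension one in $T_Y$.} Put $T=T_Y$ and $e=\dim T$. Let $p_0$ be very general, and let $Y_0$ be a component of the fibre of $Y$ over $p_0$. Then $\dim Y_0=e-1$ and $H_{Y_0}\subset T$. Apply Lemma \ref{weakZP} to the fibre of $W$ over $p_0$. It gives $H\in\mathcal H$ containing $H_{Y_0}$, and $Y_0'\supset Y_0$, with
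\[
\dim(TH)\le e+\dim H-\dim H_{Y_0}\le\dim Y_0'+1 .
\]
The set $\{p_0\}\times Y_0'$ lies in a component $Y_2$ of $W\cap f^{-1}(TH)$. As $p_0$ is very general, $\dim Y_2\ge\dim Y_0'+1$ and $\dim(Y\cap Y_2)\ge e$. So $Y_2$ is special and contains $Y$. By maximality $Y_2=Y$. Hence $Y_0'=Y_0$ and $H=H_{Y_0}\subset T$.

By \eqref{degT} we have $H\ne T$. Therefore $\dim H=e-1$, and $Y_0$ is a translate of $H$. The closed set $\{y\in Y:yH\subset Y\}$ contains $\{p_0\}\times Y_0$. As $p_0$ is very general, this set has dimension $e$, and so it equals $Y$.

\textbf{Step 4}: \emph{the contribution of one torus.} Suppose that $T=T_Y$ for some $Y\in\mathcal Y$. Let $\Sigma_T$ be the set of $p$ such that $(p,u(p))$ lies on a member of $\mathcal Y$ with this torus. Since $\Sigma_T\ne\emptyset$, Lemma \ref{slice} gives
\[
\deg T\le c(1+h)\big(\sigma\log(3+h+\deg T)\big)^{O(1)} .
\]
Hence $\log(3+h+\deg T)\le c\,\sigma\log(3+h)$, and both sums in \eqref{ab} are at most $\Lambda$. Summing \eqref{bezout} over $Y$, we obtain
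\begin{equation}\label{oneT}
|\Sigma_T|\le\Lambda\Big(1+\frac h{\deg T}\Big),\qquad |\Sigma_T|\le\Lambda+c\,\frac{(\log(3\deg T))^{O(1)}}{\deg T}\,h .
\end{equation}

Cut $Y$ by $\dim Y-1$ general hyperplanes, and let $C'$ be the smooth projective model of a component that dominates $C$. Its degree over $C$ is at most $b(Y)\le\Lambda$. The coordinates $z_j$ have degree at most $a(Y)\le\Lambda$ on $C'$. Since $z/u$ maps $C'$ rationally into $T$, we have
\begin{equation}\label{slow}
h(u^m)\le n\Lambda|m|\qquad(m\in T^\perp).
\end{equation}
Taking orders at a point of $C'$ above any given $p\in C$, we also find $r\in\ZZ$ and $\nu\in\ZZ^n$ such that
\begin{equation}\label{cochar}
1\le r\le\Lambda,\qquad|\nu|\le\Lambda,\qquad r\,v_p(u)-\nu\ \text{ is a cocharacter of }T .
\end{equation}

\textbf{Step 5}: \emph{proof of \eqref{mainA}.} Fix $H\in\mathcal H$ and consider those $Y\in\mathcal Y$ to which Step 3 attaches $H$; we may assume that there are some. Let $\mathcal T$ be the set of their tori $T_Y$, and let $\Sigma^H$ be the set of $p$ such that $(p,u(p))$ lies on one of them. Since $|\mathcal H|\le c$, it suffices by Lemma \ref{reduction} and Step 1 to bound $|\Sigma^H|$.

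Fix a basis $m_1,\dots,m_l$ of $H^\perp$ and put $h_H=\max_jh(u^{m_j})$. By $H$-invariance, all coefficients of $G_{u,H}$ vanish at each $p\in\Sigma^H$. At least one coefficient is nonzero, and it has the form $u^{i_0}\sum_{i-i_0\in H^\perp}a_iu^{i-i_0}$. Hence
\begin{equation}\label{trivial}
|\Sigma^H|\le c(h_H+\sigma).
\end{equation}

If $|\langle m_j,v_p(u)\rangle|\le n|m_j|\Lambda$ for all $j$ and all $p\in S$, then $h_H\le c\sigma\Lambda$. Otherwise fix $j$ and $p$ for which this inequality fails. For $T\in\mathcal T$, the vector in \eqref{cochar} is then not orthogonal to $m_j$, so it is not a cocharacter of $H$. Together with $H$ it determines $T$. Hence $|\mathcal T|\le\Lambda(2\Lambda+1)^n$. Using \eqref{trivial} in the first case and enlarging $\Lambda$, we conclude that
\begin{equation}\label{alt}
|\Sigma^H|\le\Lambda\qquad\text{or}\qquad|\mathcal T|\le\Lambda .
\end{equation}
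In the second case, \eqref{degT} and \eqref{oneT} give $|\Sigma^H|\le\Lambda^2(1+h/\delta(u))$. This proves \eqref{mainA}.

\textbf{Step 6}: \emph{proof of \eqref{mainB}.} We now keep $\Lambda$ fixed and put $M_1=M\Lambda^2$. Suppose that the second case of \eqref{alt} holds. By \eqref{oneT}, the tori in $\mathcal T$ of degree greater than $M_1$ contribute at most $\Lambda^2+h/M$ points. If there is exactly one other torus in $\mathcal T$, its degree exceeds $M$ by \eqref{degT}. By the second bound in \eqref{oneT}, it contributes at most $\Lambda+c(\log(3M))^{O(1)}h/M$ points.

If instead two distinct $T_1,T_2\in\mathcal T$ have degree at most $M_1$, then $T_1^\perp$ and $T_2^\perp$ span $H^\perp\otimes\QQ$. These lattices have bases of norm at most $cM_1$. So Cramer's rule and \eqref{slow} give $h_H\le c\Lambda M_1^n$, and we use \eqref{trivial}.

In all cases we arrive at
\[
E(u)\le c\,\frac{(\log(3M))^{O(1)}}{M}\,h+c\big(M\sigma\log(3+h)\big)^{O(1)} .
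\]
The last term is at most $c(M\sigma)^{O(1)}\sqrt{1+h}$, and hence at most $h/M+c(M\sigma)^{O(1)}$. This proves \eqref{mainB}. \qed

\section{Proof of Theorem \ref{toric}}\label{prooftoric}

We may assume that $D\ne0$. Every boundary component of $X$ contains a fixed point, so $D$ is the closure of $D\cap\Gm^n$. Let $G=\sum_{i\in I}a_ix^i$ be an equation for $D\cap\Gm^n$ with no repeated factor.

The variety $X$ is covered by torus-invariant charts isomorphic to $\mathbb A^n$, each centred at a fixed point. On such a chart, $D$ is defined by a regular function $x^{-m}G$ that does not vanish at the origin. So the monomials $x^{i-m}$, $i\in I$, are regular on the chart, and one of them is $1$. Thus the $a_ix^i$ define sections that generate $\mathcal O(D)$, and their sum has divisor $D$. It follows that
\[
\lambda_{D,p}(u)=v_p(G(u))-\min_iv_p(a_iu^i)
\]
is a Weil function for $D$. By \eqref{sum}, $h_D=h_G+O(1)$.

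For $P=u\in\Gm^n(\OS)\setminus D$, we have $\lambda_{D,p}(u)=v_p(G(u))$ for all $p$ outside a fixed finite set. Hence
\[
h_D(P)-N^{(1)}_{D,S}(P)=E(u)+O(1).
\]
Parts (a) and (b) now follow from \eqref{mainA} and \eqref{mainB}. For (b), note that $Z_T=D\cap\Gm^n$ when $T$ is trivial. \qed

\section{Remarks on the optimal error term}\label{remarks}

The natural optimal form of Theorem \ref{main} would be
\[
E(u)\le c(n,d)\Big(\sigma+\frac{h(u)}{\delta(u)}\Big).
\]
We have neither proved nor disproved this inequality. Our bound differs from it by a power of $\sigma\log(3+h(u))$.

The logarithms enter only through Proposition \ref{sporadic}, and removing them is a question about unlikely intersections. Fix $C$, $S$ and $G$, and enlarge $S$ so that a basis of $\OS^*/\CC^*$ embeds $U$ in a torus $\Gm^r$. The sets to which Proposition \ref{sporadic} is applied then have bounded degree in $\Gm^{r+n}$, and after a translation $f_B$ is a homomorphism.

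Write $\langle Y\rangle$ for the smallest algebraic subgroup containing $Y$. Suppose that $w\in Y$, $f_B(w)=1$ and $\dim\langle Y\rangle-\dim Y\le\dim\langle w\rangle$. Then $\dim f_B(\langle Y\rangle)\le\dim Y$, so $Y$ is special. Sporadic points are therefore optimal in the sense of \cite{HP}. The uniform Zilber--Pink conjecture for tori bounds the number of optimal points in terms of the degree and the ambient dimension. It would thus give Theorem \ref{toric}(a) without the logarithmic factor. None of the results proved above depends on that conjecture.

\end{document}
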